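\documentclass{amsart}

\usepackage{geometry}
\usepackage{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\ti}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:minimal}}
\newtheorem*{thmC}{Theorem \ref{thm:system}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}

\title[Commensurability of tree RAAGs]{The commensurability classification of right-angled Artin groups defined by trees}
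\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the right-angled Artin groups defined by arbitrary finite trees up to commensurability. The complete invariant is a tree with rational vertex weights, taken up to rescaling, and it can be computed in polynomial time. Previously the classification was known for trees of diameter at most $4$ and for paths. We show that each class contains a unique RAAG of minimal rank, and we answer a question of Casals-Ruiz, Kazachkov and Zakharov by proving that their linear system detects commensurability. The classification extends to all RAAGs which are $3$-manifold groups.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
Two groups are \emph{commensurable} if some finite index subgroup of the first is isomorphic to a finite index subgroup of the second. For finitely generated groups this relation refines quasi-isometry, and one would like to know how a given quasi-isometry class breaks up into commensurability classes.

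We consider this problem for right-angled Artin groups (RAAGs). The RAAG $\GG(\Delta)$ of a finite simplicial graph $\Delta$ is generated by the vertices of $\Delta$, subject to the relations that adjacent vertices commute. For several large families, such as RAAGs with finite outer automorphism group, Huang \cite{H1,H2} showed that quasi-isometric RAAGs are commensurable. Trees behave very differently. Those of diameter at most $2$ give $\BZ$, $\BZ^2$ and $\BZ\times F_n$, while all the remaining trees give a single quasi-isometry class, by a theorem of Behrstock and Neumann \cite{BN}. The following is known about commensurability in that class.
\begin{itemize}
\item Trees of diameter $3$ define commensurable groups \cite{BN}.
\item Casals-Ruiz, Kazachkov and Zakharov \cite{CKZ1} settled diameter $4$. There the complete invariant is the set of numbers $\deg(p)-1$, up to a common factor, where $p$ runs over the non-leaf neighbours of the centre. They also found a RAAG of minimal rank in each of these classes.
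\item In \cite{CKZ2} the same authors classified paths and compared them with trees of diameter $4$.
\item For any two trees, commensurability implies that a certain system of linear equations and inequalities has an integer solution \cite{CKZ1,CKZ2}. Whether the converse holds is \cite[Question 1.3]{CKZ2}.
\end{itemize}
The recent account in the introduction of \cite{BGT} lists diameter at most $4$ and paths as the only families of trees for which the problem has been solved. Here we solve it for all trees.

\subsection{Main results}
A \emph{weighted tree} is a finite tree $S$ with at least one edge, together with a function $w\colon V(S)\to\BQ_{>0}$. The two parts of the bipartition of $S$ are its \emph{sides}. Weighted trees $(S,w)$ and $(S',w')$ are \emph{proportional} if there is a graph isomorphism $f\colon S\to S'$ such that the ratio $w(v)/w'(f(v))$ is constant on each side. The two constants may differ.

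A finite tree $T$ of diameter at least $3$ determines a weighted tree $\ti T$: delete the leaves of $T$, and give each remaining vertex the weight
$$
w(v)=\deg_T(v)-1 .
$$

We call a graph morphism $f\colon S\to S'$ between weighted trees a \emph{fold} if there is a function $\lambda\colon V(S)\to \BQ_{>0}$, called a \emph{multiplier}, such that
\begin{equation}\label{eq:treefold}
\sum_{u\sim v,\ f(u)=u'}\lambda(u)=\frac{w(v)}{w'(f(v))}
\qquad\text{for all } v\in V(S)\text{ and all } u'\sim f(v).
\end{equation}
Here $\sim$ denotes adjacency, and graph morphisms send edges to edges. A weighted tree is \emph{irreducible} if every fold defined on it is bijective. We prove that $\ti T$ folds onto an irreducible weighted tree which is unique up to proportionality, and we denote this tree by $\Lambda(T)$.

\begin{thmA}[Classification of tree RAAGs]
Let $T$ and $T'$ be finite trees of diameter at least $3$. The groups $\GG(T)$ and $\GG(T')$ are commensurable if and only if $\Lambda(T)$ and $\Lambda(T')$ are proportional. Every irreducible weighted tree is proportional to some $\Lambda(T)$.
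\end{thmA}

If $T$ has diameter $4$, then $\Lambda(T)$ is a star, and the weights of the neighbours of its centre form the set used in \cite{CKZ1}; see Example \ref{ex:four}. Corollary \ref{cor:five} gives an equally explicit answer in diameter $5$.

A weighted tree $S$ has the form $\ti T$ exactly when its weights are integers and $w(v)\ge\deg_S(v)-1$ for all $v$. In that case $T$ is recovered by attaching $w(v)+1-\deg_S(v)$ leaves at each $v$. Rescale each side of $\Lambda(T)$ by the least positive rational number for which these conditions hold, and let $T_{\min}$ be the tree obtained by attaching the leaves.

\begin{thmB}[The minimal RAAG]
Let $T$ be a finite tree of diameter at least $3$. Then $\GG(T_{\min})$ is commensurable to $\GG(T)$. If $\Delta$ is any graph not isomorphic to $T_{\min}$ such that $\GG(\Delta)$ is commensurable to $\GG(T)$, then $\Delta$ has more vertices than $T_{\min}$.
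\end{thmB}

The next result answers \cite[Question 1.3]{CKZ2} in the affirmative. The system in question is recalled in Section \ref{sec:system}.

\begin{thmC}[The linear system and decidability]
Let $T_1$ and $T_2$ be finite trees of diameter at least $3$. The groups $\GG(T_1)$ and $\GG(T_2)$ are commensurable if and only if the system associated to one of the two components of $\ti T_1\times\ti T_2$ has an integer solution. This can be decided in polynomial time, and $\Lambda(T)$ can be computed from $T$ in polynomial time.
\end{thmC}

We also determine when one tree RAAG is a finite index subgroup of another (Proposition \ref{prop:embed}). Finally, Theorem \ref{thm:forest} extends the classification to graphs whose components are trees or complete graphs. By a theorem of Droms \cite{Dr}, a RAAG is a $3$-manifold group if and only if each component of its graph is a tree or a triangle, so all $3$-manifold RAAGs are covered.

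\subsection{Strategy of the proof}
The starting point is taken from \cite{CKZ1}. An isomorphism between finite index subgroups induces an isomorphism between their quotients of the reduced extension graph, and it imposes linear relations on the exponents with which conjugates of generators enter the subgroups. In Section \ref{sec:nec} we express these relations by saying that a single weighted graph folds onto both $\ti T$ and $\ti T'$.

The main new step is Proposition \ref{prop:confluence}: two folds with a common source can be continued to a common target. It replaces the unknown quotient graph, which may be arbitrarily large, by a quotient of the given trees. The proof applies the Perron--Frobenius theorem to an averaging operator, and it is modelled on the use of that theorem in the theory of fractional graph isomorphism \cite{RSU}. Folds with multiplier $1$ are weighted equitable partitions, so $\Lambda(T)$ is an analogue of the degree refinement in Leighton's theorem \cite{Le} and of the minimal graphs of \cite{BN}. The difference is that our two folds come with unrelated multipliers, and a third multiplier has to be found.

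In Section \ref{sec:char} we realise folds between trees by finite covers, which completes the classification. Section \ref{sec:system} treats the linear system, and Section \ref{sec:forest} treats disconnected graphs.

\section{Basics on RAAGs}\label{sec:basics}

Let $T$ be a finite tree of diameter at least $3$ and let $G=\GG(T)$. The \emph{reduced extension graph} $X=X(T)$ has as vertices the conjugates in $G$ of the vertices of $\ti T$. Two distinct vertices are adjacent when they commute, and $G$ acts on $X$ by conjugation; see \cite{KK,CKZ1}. Subscripts denote stabilisers and $C(g)$ denotes the centraliser of $g$ in $G$. The following facts rest on the centraliser theorem of Servatius \cite{Se}.

\begin{prop}[{\cite[Corollaries 2.2--2.4 and Lemma 3.4]{CKZ1}}]\label{prop:basics}\
\begin{enumerate}
\item We have $C(g^k)=C(g)$ for $k\ne0$. A non-trivial element of $G$ has non-abelian centraliser if and only if it is a power of a vertex of $X$.
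\item The group $G$ splits as a tree of groups over $\ti T$, with Bass--Serre tree $X$. The group of a vertex $v$ is $C(v)=\langle v\rangle\times F$, where $F$ is free on the $w(v)+1$ neighbours of $v$ in $T$. The group of an edge $\{u,v\}$ is $\langle u,v\rangle\cong\BZ^2$.
\end{enumerate}
\end{prop}

For a finite index subgroup $H\le G$ and a vertex $x$ of $X$, put $L_H(x)=[\langle x\rangle:H\cap\langle x\rangle]$.

\begin{lemma}[{\cite[Lemma 3.6]{CKZ1}}]\label{lem:iso}
Let $T,T'$ have diameter at least $3$, and let $\varphi\colon H\to H'$ be an isomorphism between finite index subgroups of $\GG(T)$ and $\GG(T')$. There is a $\varphi$-equivariant isomorphism $X(T)\to X(T')$, $x\mapsto x'$, such that $\varphi(H\cap\langle x\rangle)=H'\cap\langle x'\rangle$.
\end{lemma}
\begin{proof}
A non-trivial power of a vertex $x$ determines $x$, since $\langle x\rangle$ is the centre of its centraliser and $x^{-1}$ is not conjugate to a generator. So, by Proposition \ref{prop:basics}, the map $x\mapsto H\cap\langle x\rangle$ is a bijection from $V(X)$ to the set of subgroups which are maximal among the cyclic subgroups of $H$ with non-abelian centraliser in $H$. Two distinct vertices are adjacent if and only if the corresponding subgroups commute. This describes $X$ and the action of $H$ on it in terms of the abstract group $H$.
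\end{proof}

The centre of $G$ is trivial, because no vertex of $T$ is adjacent to all the others. A central element of a finite index subgroup commutes with a power of each generator, and hence is central in $G$. So finite index subgroups of $G$ have trivial centre. In particular, $G$ is not commensurable to $\BZ^n$ or to $\BZ\times F_n$.

\section{Necessary conditions for commensurability}\label{sec:nec}

\subsection{Weighted graphs and folds}
Quotients of $X$ by finite index subgroups need not be trees, so we first extend the notion of a fold.

\begin{defn}[Weighted graph, fold]
A \emph{weighted graph} $\Gamma=(V,a,w)$ is a finite connected bipartite simplicial graph with vertex set $V$ and at least one edge, together with a function $w\colon V\to\BQ_{>0}$ and a symmetric function $a\colon V\times V\to\BQ_{\ge0}$ which is positive exactly on adjacent pairs. A weighted tree is regarded as a weighted graph with $a=1$ on adjacent pairs.

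A \emph{fold} $f\colon\Gamma\to\Gamma'=(V',a',w')$ is a map $V\to V'$ for which there is a \emph{multiplier} $\lambda\colon V\to\BQ_{>0}$ satisfying
\begin{equation}\label{eq:fold}
\frac1{w(v)}\sum_{u\in f^{-1}(u')}a(v,u)\lambda(u)=\frac{a'(f(v),u')}{w'(f(v))}
\qquad\text{for all } v\in V,\ u'\in V'.
\end{equation}
\end{defn}

The two sides of \eqref{eq:fold} vanish simultaneously, so $f$ maps the neighbours of $v$ \emph{onto} the neighbours of $f(v)$. Thus a fold is a locally surjective graph morphism. By connectedness it is surjective, and it maps the two sides of $\Gamma$ onto the two sides of $\Gamma'$. For weighted trees we recover the definition given by \eqref{eq:treefold}.

Give $\BQ^V$ the inner product $\langle\phi,\psi\rangle=\sum_v w(v)\phi(v)\psi(v)$. The operator
$$
(W\phi)(v)=\frac1{w(v)}\sum_{u}a(v,u)\phi(u)
$$
is self-adjoint. Given $f$ and $\lambda$, define $I,J\colon\BQ^{V'}\to\BQ^V$ by $I\phi=\phi\circ f$ and $J\phi=\lambda\cdot(\phi\circ f)$. Their adjoints are
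$$
(I^*\psi)(v')=\frac1{w'(v')}\sum_{v\in f^{-1}(v')}w(v)\psi(v),\qquad J^*\psi=I^*(\lambda\psi).
$$
Testing on indicator functions shows that \eqref{eq:fold} is equivalent to the first of the following identities. The second is its adjoint.
\begin{equation}\label{eq:op}
WJ=IW',\qquad J^*W=W'I^*.
\end{equation}

\begin{lemma}\label{lem:folds}
Let $f\colon\Gamma\to\Gamma'$ be a fold with multiplier $\lambda$, and let $g$ be a map from $V'$ to the vertex set of a weighted graph $\Gamma''$.
\begin{enumerate}
\item The number $d=\frac{1}{w'(v')}\sum_{v\in f^{-1}(v')}w(v)\lambda(v)$ does not depend on $v'\in V'$.
\item If $g$ is a fold with multiplier $\mu$, then $gf$ is a fold with multiplier $\lambda\cdot(\mu\circ f)$.
\item If $gf$ is a fold, then so is $g$. In particular, the inverse of a bijective fold is a fold.
\item The number $d$ does not depend on the choice of $\lambda$. We call it the \emph{degree} of $f$. Degrees multiply under composition.
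\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $d(v')$ for the given expression, and let $u'\sim v'$. Multiplying \eqref{eq:fold} by $w(v)\lambda(v)$ and summing over $v\in f^{-1}(v')$ gives
$$
\sum_{v\in f^{-1}(v')}\ \sum_{u\in f^{-1}(u')}a(v,u)\lambda(v)\lambda(u)=a'(v',u')\,d(v').
$$
The left-hand side is symmetric in $u'$ and $v'$, so $d(u')=d(v')$. Since $\Gamma'$ is connected, (1) follows. Note that (1) says that $J^*I=d\cdot\mathrm{id}$.

(2) Apply the first identity in \eqref{eq:op} twice.

(3) Let $\kappa$ be a multiplier of $gf$ and put $\mu=d^{-1}I^*\kappa$, a positive rational function on $V'$. For a function $\phi$ on the vertices of $\Gamma''$ we have $\mu\cdot(\phi\circ g)=d^{-1}I^*(\kappa\cdot(\phi\circ gf))$. By \eqref{eq:op},
$$
W'\big(\mu\cdot(\phi\circ g)\big)=d^{-1}J^*W\big(\kappa\cdot(\phi\circ gf)\big)=d^{-1}J^*I\big((W''\phi)\circ g\big)=(W''\phi)\circ g .
$$
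So $g$ is a fold with multiplier $\mu$.

(4) Let $\kappa$ be another multiplier of $f$. By the proof of (3) with $g=\mathrm{id}$, the function $d^{-1}I^*\kappa$ is a multiplier of the identity of $\Gamma'$. By \eqref{eq:fold} it equals $1$, so $I^*\kappa=d$, as required. Multiplicativity follows from (1) and (2).
\end{proof}

\begin{lemma}\label{lem:quotient}
Let the vertex set of a weighted graph $\Gamma$ be partitioned into classes, each contained in one side, and let $\lambda\colon V\to\BQ_{>0}$. Suppose that for each class $Z$ the function $W(\lambda\one_Z)$ is constant on every class. Then the quotient map is a fold, with multiplier $\lambda$, onto the weighted graph on the set of classes given by
$$
w_0(Y)=\sum_{v\in Y}w(v)\lambda(v),\qquad a_0(Y,Z)=\sum_{v\in Y,\,u\in Z}a(v,u)\lambda(v)\lambda(u).
$$
\end{lemma}
\begin{proof}
The quotient graph is connected and bipartite and has an edge. If $c$ is the value of $W(\lambda\one_Z)$ on $Y$, then $c\,w_0(Y)=\langle\lambda\one_Y,W(\lambda\one_Z)\rangle=a_0(Y,Z)$. This is \eqref{eq:fold}.
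\end{proof}

\begin{lemma}\label{lem:trees}\
\begin{enumerate}
\item If a weighted tree $S$ folds onto a weighted graph $\Gamma$, then there is a bijective fold from $\Gamma$ onto a weighted tree. Hence every fold from an irreducible weighted tree to a weighted graph is bijective.
\item The bijective folds between weighted trees are the graph isomorphisms $f$ for which $w/(w'\circ f)$ is constant on each side.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By local surjectivity, a cycle in $\Gamma$, traversed repeatedly, would lift to an infinite path without backtracking in the finite tree $S$. So the underlying graph of $\Gamma=(V,a,w)$ is a tree. Working outwards from a root, choose $\lambda\colon V\to\BQ_{>0}$ with $a(u,v)\lambda(u)\lambda(v)=1$ for all $u\sim v$. Then the identity is a fold, with multiplier $\lambda$, onto the weighted tree with vertex weights $w\lambda$.

(2) A bijective fold is a graph isomorphism. For an isomorphism, \eqref{eq:treefold} says that $\lambda(u)=w(v)/w'(f(v))$ whenever $u\sim v$. Such a $\lambda$ exists if and only if $w/(w'\circ f)$ takes equal values at vertices at distance two.
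\end{proof}

\subsection{The irreducible quotient}

\begin{prop}\label{prop:confluence}
Let $f_i\colon\Gamma\to\Gamma_i$, $i=1,2$, be folds. Then there are a weighted graph $\Gamma_0$ and folds $g_i\colon\Gamma_i\to\Gamma_0$ with $g_1f_1=g_2f_2$.
\end{prop}
\begin{proof}
Let $\lambda_i$, $d_i$, $I_i$, $J_i$ be associated with $f_i$ as above, and let $W_i$ be the operator of $\Gamma_i$. Put $P_i=d_i^{-1}I_iJ_i^*$. The value $(P_i\psi)(v)$ is the average of $\psi$ over the fibre of $f_i$ through $v$, taken with weights $w\lambda_i$. So $P_i$ is a stochastic matrix, and its $(v,u)$ entry is positive exactly when $f_i(v)=f_i(u)$. By \eqref{eq:op},
$$
WP_i^*=d_i^{-1}WJ_iI_i^*=d_i^{-1}I_iW_iI_i^*=d_i^{-1}I_iJ_i^*W=P_iW .
$$
Hence $P=\frac12(P_1+P_2)$ satisfies
\begin{equation}\label{eq:commute}
WP^*=PW .
\end{equation}

Consider the equivalence relation on $V$ generated by the fibres of $f_1$ and $f_2$. Each class lies in one side of $\Gamma$. The matrix $P$ is block diagonal, with one irreducible stochastic block for each class. By the Perron--Frobenius theorem, the functions fixed by $P$ are constant on classes, and each block has a unique stationary probability vector, which is strictly positive. This vector is rational, being the unique solution of a rational linear system. Let $\pi\colon V\to\BQ_{>0}$ restrict to the stationary vector on each class, and put $\lambda=\pi/w$. For every class $Z$ and every vertex $v$,
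$$
P^*(\lambda\one_Z)(v)=\frac1{w(v)}\sum_{u\in Z}\pi(u)P(u,v)=(\lambda\one_Z)(v).
$$
By \eqref{eq:commute}, the function $W(\lambda\one_Z)$ is therefore fixed by $P$, so it is constant on classes. By Lemma \ref{lem:quotient}, the quotient map is a fold $f_0\colon\Gamma\to\Gamma_0$. As a map of sets, $f_0$ factors as $g_if_i$ for $i=1,2$, and $g_i$ is a fold by Lemma \ref{lem:folds}(3).
\end{proof}

Call two weighted graphs \emph{equivalent} if they fold onto a common weighted graph. By Proposition \ref{prop:confluence} this relation is transitive. The source and the target of a fold are equivalent.

\begin{corollary}\label{cor:irreducible}
Every weighted tree $S$ folds onto an irreducible weighted tree $\Lambda$. Moreover, if $\Gamma$ is a weighted graph equivalent to $S$, then the following hold.
\begin{enumerate}
\item The graph $\Gamma$ folds onto $\Lambda$. If $\Gamma$ is an irreducible weighted tree, it is proportional to $\Lambda$.
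\item All folds $\Gamma\to\Lambda$ have the same degree.
\item Two folds $\Gamma\to\Lambda$ which induce the same map on the set of sides are equal.
\end{enumerate}
\end{corollary}
\begin{proof}
Among the weighted trees onto which $S$ folds, choose $\Lambda$ with the fewest vertices. It is irreducible. Since $\Gamma$ is equivalent to $\Lambda$, there are folds $g\colon\Gamma\to\Gamma_0$ and $h\colon\Lambda\to\Gamma_0$. By Lemma \ref{lem:trees}(1), $h$ is bijective, so $h^{-1}g$ is a fold. If $\Gamma$ is an irreducible weighted tree, this fold is bijective and Lemma \ref{lem:trees}(2) applies. This proves (1).

Let $f_1,f_2\colon\Gamma\to\Lambda$ be folds. The folds $g_1,g_2$ given by Proposition \ref{prop:confluence} are bijective, so $f_2=\sigma f_1$ for a bijective fold $\sigma\colon\Lambda\to\Lambda$. As $\sigma$ has finite order, its degree is $1$, which proves (2).

In the situation of (3), $\sigma$ preserves each side and multiplies the weights on it by a constant. The constant is $1$, again because $\sigma$ has finite order. So $\sigma$ commutes with the operator $W$ of $\Lambda$, and Lemma \ref{lem:quotient} applies to the partition into $\sigma$-orbits with $\lambda=1$. Irreducibility forces $\sigma=\mathrm{id}$.
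\end{proof}

In particular, $\Lambda(T)$ is well defined up to proportionality. Moreover, $\Lambda(T)$ and $\Lambda(T')$ are proportional if and only if $\ti T$ and $\ti T'$ are equivalent.

\subsection{Commensurability invariant: the weighted quotient graph}
Let $G=\GG(T)$ and $X$ be as in Section \ref{sec:basics}, and let $H\le G$ have finite index. Let $x$ be a vertex of $X$ lying over $v\in V(\ti T)$. The image of $H_x$ in the non-abelian free group $G_x/\langle x\rangle$ has some finite index $n$. Hence $Z(H_x)=H\cap\langle x\rangle$ and $[G_x:H_x]=L_H(x)\,n$. By the Schreier formula, $H_x/Z(H_x)$ is free of rank $1+n\,w(v)$. Therefore
\begin{equation}\label{eq:weight}
w(v)\,[G_x:H_x]=L_H(x)\big(\rk(H_x/Z(H_x))-1\big).
\end{equation}

\begin{defn}[Weighted quotient graph]
The vertices of $\Psi(H)$ are the $H$-orbits $[x]$ of vertices of $X$. The weight $w_H([x])$ is the number \eqref{eq:weight}, and
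$$
a_H([x],[y])=\sum_e\,[G_e:H_e],
$$
where $e$ runs over representatives of the $H$-orbits of edges with one end in $[x]$ and the other in $[y]$.
\end{defn}

The graph $\Psi(H)$ is finite and connected, and it is bipartite because it maps to $\ti T$. Note that $\Psi(G)=\ti T$. The next proposition is a reformulation of the relations found in \cite[Section 3.3]{CKZ1}. We give a direct proof.

\begin{prop}\label{prop:psi}\
\begin{enumerate}
\item The projection $\Psi(H)\to\ti T$ is a fold with multiplier $1$ and degree $[G:H]$.
\item In the situation of Lemma \ref{lem:iso}, the map $[x]\mapsto[x']$ is a bijective fold $\Psi(H)\to\Psi(H')$ of degree $1$, with multiplier $\lambda([x])=L_{H'}(x')/L_H(x)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If a group $A$ acts transitively on a set and $B\le A$ has finite index, then $\sum_\omega[A_\omega:B_\omega]=[A:B]$, where $\omega$ runs over representatives of the $B$-orbits.

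Let $x$ lie over $v$, and let $u\sim v$ in $\ti T$. The group $G_x$ is transitive on the edges at $x$ lying over $\{v,u\}$. The $H_x$-orbits of these edges correspond bijectively to the $H$-orbits of edges over $\{v,u\}$ with an end in $[x]$. Hence
$$
\sum_{[y]\text{ over }u}a_H([x],[y])=[G_x:H_x]=\frac{w_H([x])}{w(v)},
$$
which is \eqref{eq:fold}. The degree is $\sum_{[x]\text{ over }v}[G_x:H_x]=[G:H]$.

(2) Since $\varphi(H_x)=H'_{x'}$, the right-hand side of \eqref{eq:weight} shows that $w_{H'}([x'])=\lambda([x])\,w_H([x])$. For an edge $e=\{x,y\}$ of $X$, the group $G_e$ is free abelian on $x$ and $y$, so
$$
[G_e:H_e]\cdot\big[H_e:\langle x^{L_H(x)},y^{L_H(y)}\rangle\big]=L_H(x)L_H(y).
$$
By Lemma \ref{lem:iso}, the second factor on the left is preserved by $\varphi$. It follows that
$$
a_{H'}([x'],[y'])=\lambda([x])\,\lambda([y])\,a_H([x],[y]).
$$
The formulas for $w_{H'}$ and $a_{H'}$ give \eqref{eq:fold} and show that the degree is $1$.
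\end{proof}

\begin{corollary}\label{cor:necessary}
If $\GG(T)$ and $\GG(T')$ are commensurable, then some weighted graph folds onto both $\ti T$ and $\ti T'$. Hence $\Lambda(T)$ and $\Lambda(T')$ are proportional. \qed
\end{corollary}

\section{Characterisation of commensurability classes of RAAGs defined by trees}\label{sec:char}

\subsection{From folds to finite index subgroups}
To make our covers connected we use an exchange argument of a kind familiar from the construction of branched covers of surfaces; compare \cite{EKS}.

\begin{lemma}\label{lem:transitive}
Let each of the groups $A_1,\dots,A_r$ act on a set $\Omega$ of size $n\ge 1$. Suppose that these actions have at most $n(r-1)+1$ orbits in total. Then each action can be conjugated by a permutation of $\Omega$ so that the resulting action of $A_1*\dots*A_r$ is transitive.
\end{lemma}
\begin{proof}
Form a bipartite graph whose vertices are the points of $\Omega$ and the orbits of the $r$ actions, joining each point to its $r$ orbits. Its components correspond to the orbits of the free product. Choose the conjugates so that the number of components is minimal, and suppose that it exceeds one.

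The graph has $nr$ edges and at most $nr+1$ vertices, and it is disconnected, so it contains a cycle. Let $\{p,O\}$ be an edge of this cycle, where $O$ is an $A_i$-orbit. Let $q$ be a point in another component and let $O'$ be its $A_i$-orbit. Conjugating the action of $A_i$ by the transposition $(p\ q)$ replaces the edges $\{p,O\}$, $\{q,O'\}$ by $\{q,O\}$, $\{p,O'\}$. The component of $p$ stays connected when $\{p,O\}$ is removed, and the new edges attach both $q$ and $O'$ to it. So the number of components drops, a contradiction.
\end{proof}

\begin{prop}[Finite index embeddings]\label{prop:embed}
Let $T$ and $T'$ be finite trees of diameter at least $3$. Then $\GG(T)$ is isomorphic to a finite index subgroup of $\GG(T')$ if and only if there is a fold $\ti T\to\ti T'$ with an integer-valued multiplier.
\end{prop}
\begin{proof}
Suppose that $H=\GG(T)$ is isomorphic to a finite index subgroup $H'\le\GG(T')$. By Proposition \ref{prop:psi}, the composition $\ti T=\Psi(H)\to\Psi(H')\to\ti T'$ is a fold with multiplier $x\mapsto L_{H'}(x')$.

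Conversely, let $f\colon\ti T\to\ti T'$ be a fold with an integer-valued multiplier $\lambda$. For each vertex $u$ of $T$ take a circle $C_u$. For $v\in V(\ti T)$ let $R_v$ be the wedge of the circles $C_u$ over all neighbours $u$ of $v$ in $T$. Let $Y(T)$ be the tree of spaces over $\ti T$ with vertex spaces $C_v\times R_v$, in which a cylinder $C_u\times C_v\times[0,1]$ is attached by the natural inclusions for each edge $\{u,v\}$. By Proposition \ref{prop:basics}(2), $\pi_1Y(T)\cong\GG(T)$. Define $Y(T')$ in the same way. We construct a finite cover of $Y(T')$ which is homotopy equivalent to $Y(T)$.

\emph{Step 1: covers of the wedges.} For $u\in V(\ti T)$ let $\wh C_u\to C_{f(u)}$ be the connected cover of degree $\lambda(u)$. Fix $v\in V(\ti T)$, and put $v'=f(v)$ and $n=w(v)/w'(v')$. By \eqref{eq:treefold}, $n$ is an integer, and for each neighbour $u'$ of $v'$ in $\ti T'$ the map
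\begin{equation}\label{eq:petal}
\bigsqcup_{u\sim v,\ f(u)=u'}\wh C_u\longrightarrow C_{u'}
\end{equation}
is a cover of degree $n$. For each leaf $u'$ of $T'$ adjacent to $v'$, take the connected cover of $C_{u'}$ of degree $n$. Any identification of the fibres of these covers over the base point gives a cover $\wh R_v\to R_{v'}$ of degree $n$.

We can make $\wh R_v$ connected. This is automatic if $v'$ is adjacent to a leaf of $T'$. Otherwise there are $r=w'(v')+1$ covers \eqref{eq:petal}, and their total number of components is
$$
\deg_{\ti T}(v)\le w(v)+1=n(r-1)+1 .
$$
So Lemma \ref{lem:transitive} applies to their monodromy actions.

\emph{Step 2: gluing.} Let $\wh Y$ be the tree of spaces over $\ti T$ with vertex spaces $\wh C_v\times\wh R_v$ and cylinders $\wh C_u\times\wh C_v\times[0,1]$, attached by the natural inclusions. The product covers define a map $\wh Y\to Y(T')$. In $\wh C_v\times\wh R_v$, the preimage of an attaching torus $C_{v'}\times C_{u'}$ is the disjoint union of the tori $\wh C_v\times\wh C_u$ with $u\sim v$ and $f(u)=u'$. Exactly one cylinder is attached along each of these. Hence $\wh Y\to Y(T')$ is a finite cover, and $\wh Y$ is connected.

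\emph{Step 3: the fundamental group.} The group $\pi_1\wh R_v$ is free of rank $1+n\,w'(v')=1+w(v)$, which is also the rank of $\pi_1R_v$. The circles $\wh C_u\subset\wh R_v$, where $u\sim v$ in $\ti T$, are embedded and pairwise have no common edge. Deleting one edge from each of them therefore leaves a connected graph $B$. Let $c_u$ be a based loop which runs in $B$ to $\wh C_u$, goes once around $\wh C_u$, and returns by the same path. It crosses the deleted edge of $\wh C_u$ once and crosses no other deleted edge. So the loops $c_u$, together with a basis of $\pi_1B$, form a basis of $\pi_1\wh R_v$.

Fix homeomorphisms $h_u\colon C_u\to\wh C_u$ for $u\in V(\ti T)$. By the previous paragraph there is a homotopy equivalence $\theta_v\colon R_v\to\wh R_v$ whose restriction to $C_u$ is freely homotopic to $h_u$ for each $u\sim v$ in $\ti T$. The homotopy equivalences $h_v\times\theta_v$ of vertex spaces and $h_u\times h_v$ of edge spaces commute with the attaching maps up to homotopy. Hence $Y(T)$ is homotopy equivalent to $\wh Y$, and $\GG(T)\cong\pi_1\wh Y$.
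\end{proof}

\subsection{The classification and the minimal RAAG}

\begin{theorem}[Classification of tree RAAGs]\label{thm:main}
Let $T$ and $T'$ be finite trees of diameter at least $3$. The groups $\GG(T)$ and $\GG(T')$ are commensurable if and only if $\Lambda(T)$ and $\Lambda(T')$ are proportional. Every irreducible weighted tree is proportional to some $\Lambda(T)$.
\end{theorem}
\begin{proof}
Necessity is Corollary \ref{cor:necessary}. Any weighted tree takes the form $\ti T$ after its weights are multiplied by a suitable integer, and this gives the last assertion.

If $\Lambda(T)$ and $\Lambda(T')$ are proportional, then $T_{\min}\cong T'_{\min}$. So it remains to show that $\GG(T)$ is commensurable to $\GG(T_{\min})$. Let $f\colon\ti T\to\ti T_{\min}$ be a fold with multiplier $\lambda$, and choose a positive integer $N$ such that $N\lambda$ is integer-valued. Let $T_N$ be the tree for which $\ti T_N$ is $\ti T$ with all weights multiplied by $N$. The identity $\ti T_N\to\ti T$ is a fold with multiplier $N$, and $f\colon\ti T_N\to\ti T_{\min}$ is a fold with multiplier $N\lambda$. By Proposition \ref{prop:embed}, $\GG(T_N)$ embeds with finite index in both $\GG(T)$ and $\GG(T_{\min})$.
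\end{proof}

\begin{theorem}[The minimal RAAG]\label{thm:minimal}
Let $T$ be a finite tree of diameter at least $3$. Then $\GG(T_{\min})$ is commensurable to $\GG(T)$. If $\Delta$ is any graph not isomorphic to $T_{\min}$ such that $\GG(\Delta)$ is commensurable to $\GG(T)$, then $\Delta$ has more vertices than $T_{\min}$.
\end{theorem}
\begin{proof}
The first assertion has just been proved. Let $\GG(\Delta)$ be commensurable to $\GG(T)$. By \cite{Dr}, a RAAG is coherent if and only if its graph has no induced cycle of length at least $4$. The group $\GG(T)$ is one-ended and coherent and does not contain $\BZ^3$, and these properties pass to commensurable groups. So $\Delta$ is a tree. It has diameter at least $3$ by the remark at the end of Section \ref{sec:basics}.

Put $(S,w)=\ti\Delta$ and $(\Lambda,w_0)=\ti T_{\min}$. By Theorem \ref{thm:main} there is a fold $f\colon S\to\Lambda$; let $\lambda$ be a multiplier. Counting edges gives
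$$
|V(\Delta)|=2+\sum_{v\in V(S)}w(v),\qquad |V(T_{\min})|=2+\sum_{v\in V(\Lambda)}w_0(v).
$$

Let $A$ be a side of $S$ and $B$ the other side. Grow a subtree $U\subseteq S$ outwards from a vertex of $A$ as follows. At a vertex of $A$, include all its neighbours. At a vertex $y\in B$ reached from $x$, include one neighbour of $y$ over each neighbour of $f(y)$ other than $f(x)$. Then each vertex of $U\cap A$ has all its neighbours in $U$, and each $y\in U\cap B$ has exactly one neighbour in $U$ over each neighbour of $f(y)$.

For $x'\in f(A)$ let $s(x')$ be the sum of $w(x)$ over $x\in U\cap f^{-1}(x')$. If $y'\sim x'$, then summing \eqref{eq:treefold} over these $x$ gives
$$
\frac{s(x')}{w_0(x')}=\sum_{y\in U\cap f^{-1}(y')}\lambda(y).
$$
The right-hand side depends only on $y'$. Since $\Lambda$ is connected, $s=c\,w_0$ on $f(A)$ for a constant $c>0$. Each $s(x')$ is an integer, and for $x\in U\cap f^{-1}(x')$ we have
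$$
s(x')\ge w(x)\ge\deg_S(x)-1\ge\deg_\Lambda(x')-1 .
$$
The definition of $T_{\min}$ now gives $c\ge1$. Therefore
$$
\sum_{x\in A}w(x)\ \ge\sum_{x\in U\cap A}w(x)\ =\ c\sum_{x'\in f(A)}w_0(x')\ \ge\sum_{x'\in f(A)}w_0(x').
$$
If equality holds throughout, then $c=1$ and $A\subseteq U$. In that case $U=S$, so $f$ is injective on the neighbours of each vertex of $B$.

Adding the same inequality for the side $B$, we get $|V(\Delta)|\ge|V(T_{\min})|$. In the case of equality, $f$ is a locally bijective map of trees, hence an isomorphism, and it preserves weights because both constants $c$ equal $1$. Then $\Delta\cong T_{\min}$.
\end{proof}

\subsection{Trees of small diameter}
By local surjectivity, a fold of weighted trees sends leaves to leaves. If it identifies two leaves $p,q$ with a common neighbour, then \eqref{eq:treefold} at $p$ and at $q$ gives $w(p)=w(q)$. Conversely, merging $k$ leaves with equal weights and a common neighbour into a single leaf of that weight is a fold. Its multiplier is $1/k$ on these leaves and $1$ elsewhere.

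\begin{expl}[Diameter $4$]\label{ex:four}
If $T$ has diameter $4$, then $\ti T$ is a star. Let $d_1<\dots<d_l$ be the distinct weights of its leaves. By the remarks above, $\Lambda(T)$ consists of a centre joined to $l$ vertices of weights $d_1,\dots,d_l$. So in this case Theorem \ref{thm:main} is the main theorem of \cite{CKZ1}.
\end{expl}

\begin{expl}[Paths]
Let $T$ be the path with $4k+2$ edges, $k\ge1$. Then $\ti T$ is a path $v_0,\dots,v_{4k}$ with all weights $1$. It folds onto the path $p,c,q$ with weights $k+1,1,k$, by the map which sends $v_{4j}$ to $p$, $v_{4j+2}$ to $q$, and all other vertices to $c$. A multiplier is
$$
\lambda(v_{2j})=1,\qquad \lambda(v_{4j+1})=\frac{k-j}{k(k+1)},\qquad \lambda(v_{4j+3})=\frac{j+1}{k(k+1)} .
$$
This recovers the commensurabilities between paths and trees of diameter $4$ discovered in \cite{CKZ2}.
\end{expl}

Now let $T$ have diameter $5$, with central edge $\{b,c\}$. Define
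$$
D_b=\left\{\frac{\deg_T(p)-1}{\deg_T(c)-1}\ :\ p\sim b,\ p\ne c,\ p\text{ is not a leaf}\right\},
$$
and define $D_c$ by exchanging $b$ and $c$. Call $T$ \emph{exceptional} if each of the sets $D_b$ and $D_c$ consists of a single number, and both numbers are less than $1$.

\begin{corollary}[Diameter $5$]\label{cor:five}
The RAAG of a tree of diameter $5$ is commensurable to the RAAG of a tree of smaller diameter if and only if the tree is exceptional. In that case it is commensurable to the RAAG of the path with three edges. Two non-exceptional trees of diameter $5$ define commensurable RAAGs if and only if they have the same unordered pair $\{D_b,D_c\}$.
\end{corollary}
\begin{proof}
Let $S$ be obtained from $\ti T$ by merging leaves of equal weight at $b$ and at $c$. The pair $\{D_b,D_c\}$ records exactly the proportionality class of $S$.

Suppose that $f$ is a non-injective fold from $S$ to a weighted tree. It identifies two vertices on the same side, and these cannot both be leaves. So, up to symmetry, $f(p)=f(c)$ for a leaf $p\sim b$. Then $f(c)$ is a leaf, so $f(q)=f(b)$ for every leaf $q\sim c$. Thus $f(b)$ is a leaf too, and the target is a single edge. After rescaling, both its weights are $1$.

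For this target, \eqref{eq:treefold} reads $\sum_{u\sim v}\lambda(u)=w(v)$ for all $v$. It forces $\lambda(b)=w(p)$ for every leaf $p\sim b$ and $\lambda(c)=w(q)$ for every leaf $q\sim c$. So $S$ has only two leaves $p$ and $q$. The remaining equations are $\lambda(q)=w(c)-w(p)$ and $\lambda(p)=w(b)-w(q)$. Hence such a fold exists exactly when $T$ is exceptional.

So $\Lambda(T)$ is an edge if $T$ is exceptional, and otherwise it is $S$, which has diameter $3$. For trees of diameter $3$ or $4$ the irreducible quotient has diameter at most $2$. The result now follows from Theorem \ref{thm:main} and the remark at the end of Section \ref{sec:basics}.
\end{proof}

\section{The linear system and the commensurability problem}\label{sec:system}

Let $(S_1,w_1)$ and $(S_2,w_2)$ be weighted trees. In the product graph $S_1\times S_2$, the vertices $(v_1,v_2)$ and $(u_1,u_2)$ are adjacent if $v_1\sim u_1$ and $v_2\sim u_2$. This graph has two components, one for each way of matching the sides of $S_1$ with those of $S_2$.

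The \emph{system associated to} a component $\DD$ has as unknowns a $2\times2$ matrix $M(e)$ for each oriented edge $e$ of $\DD$, and a column vector $R(p)$ of length $2$ for each vertex $p$ of $\DD$. Its conditions are the following.
\begin{enumerate}
\item[(S1)] The matrix $M(e^{-1})$ is the transpose of $M(e)$.
\item[(S2)] For every vertex $p=(v_1,v_2)$, all $k,l\in\{1,2\}$, and every $u\sim v_l$ in $S_l$,
$$
w_l(v_l)\sum_e M_{kl}(e)=R_k(p),
$$
where $e$ runs over the edges from $p$ to vertices with $l$-th coordinate $u$.
\item[(S3)] Each $M(e)$ either is zero or has four positive entries, and some $M(e)$ is non-zero.
\end{enumerate}
The \emph{support} of a solution is the subgraph formed by the edges with $M(e)\ne0$. For $S_l=\ti T_l$ this is the system of \cite[Section 2]{CKZ2} in matrix notation. The local surjectivity of the projections of the support, which is also recorded there, follows from (S2) and (S3). The system is homogeneous, so it has an integer solution as soon as it has a rational one.

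\begin{lemma}\label{lem:system}\
\begin{enumerate}
\item If $f_l\colon\Gamma\to S_l$, $l=1,2$, are folds, then the image of $(f_1,f_2)\colon\Gamma\to S_1\times S_2$ is the support of a rational solution.
\item Every connected component of the support of a rational solution is the image of such a pair of folds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\lambda_l$ be a multiplier of $f_l$. Following \cite{CKZ2}, we sum over the fibres of $(f_1,f_2)$ and put
$$
M_{kl}(e)=\sum_{(x,y)\mapsto e}a(x,y)\lambda_k(x)\lambda_l(y),\qquad R_k(p)=\sum_{x\mapsto p}w(x)\lambda_k(x).
$$
Conditions (S1) and (S3) are clear. To get (S2), multiply equation \eqref{eq:fold} for $f_l$ at $x$ by $w(x)\lambda_k(x)$ and sum over all $x\mapsto p$.

(2) Let $C$ be a component of the support. By (S2), the vector $R(p)$ is positive for each vertex $p$ of $C$. For a small rational $\varepsilon>0$ put
$$
E=\begin{pmatrix}1&\varepsilon\\ \varepsilon&1\end{pmatrix},\qquad A(e)=E^{-1}M(e)E^{-1},\qquad r(p)=E^{-1}R(p).
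$$
Since $E$ tends to the identity as $\varepsilon\to0$, we may choose $\varepsilon$ so that $A(e)$ and $r(p)$ have positive entries for all edges $e$ and vertices $p$ of $C$.

Define $\Gamma$ on the vertex set $V(C)\times\{1,2\}$ by $w(p,s)=r_s(p)$, and by $a((p,s),(q,t))=A_{st}(e)$ if $e$ is an edge of $C$ from $p$ to $q$. All other values of $a$ are zero. By (S1) the function $a$ is symmetric, and the underlying graph is connected and bipartite. Let $f_l(p,s)$ be the $l$-th coordinate of $p$, and put $\lambda_l(p,t)=E_{tl}>0$.

Condition (S2) says that the $l$-th column of $w_l(v_l)\sum_eM(e)$ is $R(p)$. Multiplying on the left by $E^{-1}$ and using $E^{-1}M(e)=A(e)E$, we obtain
$$
w_l(v_l)\sum_e\sum_{t=1}^2A_{st}(e)E_{tl}=r_s(p),\qquad s=1,2 .
$$
This is \eqref{eq:fold} for $f_l$ and $\lambda_l$. The image of $(f_1,f_2)$ is $C$.
\end{proof}

\begin{theorem}[The linear system and decidability]\label{thm:system}
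Let $T_1$ and $T_2$ be finite trees of diameter at least $3$. The groups $\GG(T_1)$ and $\GG(T_2)$ are commensurable if and only if the system associated to one of the two components of $\ti T_1\times\ti T_2$ has an integer solution. This can be decided in polynomial time, and $\Lambda(T)$ can be computed from $T$ in polynomial time.
\end{theorem}
\begin{proof}
Necessity is due to \cite{CKZ2}; it also follows from Corollary \ref{cor:necessary} and Lemma \ref{lem:system}(1). Conversely, given a solution, Lemma \ref{lem:system}(2) and Proposition \ref{prop:confluence} show that $\ti T_1$ and $\ti T_2$ are equivalent. So the groups are commensurable by Theorem \ref{thm:main}.

\emph{Deciding solvability.} We compute the union of the supports of all solutions on $\DD$. Start with an empty set $F$ of oriented edges. Let $K_F$ be the cone of non-negative solutions of (S1) and (S2) with $M(e)=0$ for all $e\in F$. If some entry $M_{kl}(e)$ with $e\notin F$ vanishes identically on $K_F$, add $e$ to $F$ and repeat.

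By (S3) and induction, every solution of the system vanishes on $F$. When the process stops, each entry $M_{kl}(e)$ with $e\notin F$ is positive at some rational point of $K_F$. If $F$ is not the set of all edges, the sum of these points is a solution whose support is the complement of $F$. Otherwise there is no solution. The process makes polynomially many tests. Each test asks whether $K_F$ contains a point with $M_{kl}(e)\ge1$, and this can be decided in polynomial time by linear programming \cite{Kh}.

\emph{Computing $\Lambda(T)$.} Let $(S,w)=\ti T$, and let $\rho\colon S\to(\Lambda,w_0)=\Lambda(T)$ be a fold with multiplier $\lambda$. Let $\DD$ be the component of $S\times S$ containing the diagonal. We claim that a vertex $(v_1,v_2)$ lies in the support of some solution on $\DD$ if and only if $\rho(v_1)=\rho(v_2)$.

If it lies in a support, then by Lemma \ref{lem:system}(2) it has the form $(f_1(x),f_2(x))$ for folds $f_1,f_2\colon\Gamma\to S$ which induce the same map on sides. By Corollary \ref{cor:irreducible}(3), $\rho f_1=\rho f_2$.

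Conversely, let $\Gamma$ be any component of the subgraph of $\DD$ induced by the pairs with $\rho(v_1)=\rho(v_2)$. It has an edge, since $\rho$ is locally surjective. Give it the weights
$$
w(v_1,v_2)=\frac{w(v_1)\lambda(v_1)\,w(v_2)\lambda(v_2)}{w_0(\rho(v_1))},\qquad
a\big((v_1,v_2),(u_1,u_2)\big)=\lambda(v_1)\lambda(v_2)\lambda(u_1)\lambda(u_2)
$$
on vertices and on adjacent pairs. Equation \eqref{eq:treefold} for $\rho$ shows that the $l$-th projection $\Gamma\to S$ is a fold with multiplier $(u_1,u_2)\mapsto1/\lambda(u_l)$. By Lemma \ref{lem:system}(1), $\Gamma$ is a support. This proves the claim.

So the procedure above finds the fibres of $\rho$. For this partition, the hypothesis of Lemma \ref{lem:quotient} is a homogeneous linear system in $\lambda$ which has a positive solution, and one more linear program finds such a solution. Lemmas \ref{lem:quotient} and \ref{lem:trees}(1) then produce, in polynomial time, a weighted tree which is equivalent to $S$ and has as many vertices as $\Lambda$. By Corollary \ref{cor:irreducible}(1) it folds bijectively onto $\Lambda$, so it is proportional to $\Lambda$.
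\end{proof}

\section{Commensurability classes of RAAGs defined by forests}\label{sec:forest}

For a tree $T$ of diameter at least $3$, let $\vol(T)$ be the degree of a fold $\ti T\to\ti T_{\min}$. It is well defined by Corollary \ref{cor:irreducible}(2).

\begin{lemma}\label{lem:volume}
Let $T,T'$ have diameter at least $3$, and let $H\le\GG(T)$ and $H'\le\GG(T')$ be isomorphic subgroups of finite index. Then $[\GG(T):H]\vol(T)=[\GG(T'):H']\vol(T')$.
\end{lemma}
\begin{proof}
We have $T_{\min}\cong T'_{\min}$. By Proposition \ref{prop:psi}, both numbers are degrees of folds $\Psi(H)\to\ti T_{\min}$. They are equal by Corollary \ref{cor:irreducible}(2).
\end{proof}

For $T=T'$ the lemma says that isomorphic finite index subgroups have the same index. This property is known for graph manifold groups \cite{WW,YW}.

Let $\Delta$ be a graph with $r\ge2$ components, each a tree or a complete graph. Let $\mathcal C(\Delta)$ be the set of commensurability classes of the RAAGs defined by the components with more than one vertex. Each such class is that of $\BZ^n$ with $n\ge2$, that of $\BZ\times F_2$, or that of a tree of diameter at least $3$. We call classes of the last kind \emph{centreless}. For a centreless class $c$ put
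$$
\nu_c(\Delta)=\frac1{r-1}\sum_T\vol(T),
$$
where $T$ runs over the components of $\Delta$ with $\GG(T)\in c$.

The group $\GG(\Delta)$ has infinitely many ends, so it is not commensurable to the RAAG of a connected graph. The next theorem therefore completes the classification for graphs whose components are trees or complete graphs. The case of complete components is due to Behrstock, Januszkiewicz and Neumann \cite{BJN}. The idea of distinguishing free products by comparing a volume of the factors with the Euler characteristic is also known; see \cite{Wh,LS}.

\begin{theorem}[Disconnected graphs]\label{thm:forest}
Let $\Delta$ and $\Delta'$ be disconnected graphs whose components are trees or complete graphs. Then $\GG(\Delta)$ and $\GG(\Delta')$ are commensurable if and only if $\mathcal C(\Delta)=\mathcal C(\Delta')$ and $\nu_c(\Delta)=\nu_c(\Delta')$ for every centreless class $c$ in this set.
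\end{theorem}
\begin{proof}
Write $G=\GG(\Delta)=G_1*\dots*G_r$ and $G'=\GG(\Delta')=G'_1*\dots*G'_{r'}$, with one factor for each component. All factors have Euler characteristic zero, so $\chi(G)=1-r$ and $\chi(G')=1-r'$. By the Kurosh theorem, a subgroup $H\le G$ of index $N$ is the free product of a free group and of one factor for each $i$ and each $G_i$-orbit on $G/H$. That factor is isomorphic to the stabiliser in $G_i$ of a point of the orbit.

Suppose that $H$ is isomorphic to a subgroup $H'\le G'$ of index $N'$. Comparing Euler characteristics gives $N(r-1)=N'(r'-1)$. The non-cyclic stabilisers above are one-ended. By uniqueness of the Grushko decomposition, those of $H$ and those of $H'$ can be matched in isomorphic pairs. Hence $\mathcal C(\Delta)=\mathcal C(\Delta')$. For a centreless class $c$, sum the equality of Lemma \ref{lem:volume} over the matched pairs in $c$. The sizes of the $G_i$-orbits add up to $N$ for each $i$, and likewise for $G'$, so we get
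$$
N(r-1)\,\nu_c(\Delta)=N'(r'-1)\,\nu_c(\Delta').
$$
Thus $\nu_c(\Delta)=\nu_c(\Delta')$.

Conversely, suppose that the invariants agree. For each $c\in\mathcal C(\Delta)$ choose a group $K_c$ which embeds in every $G_i\in c$ with finite index $k_i\ge2$, and in every $G'_j\in c$ with finite index $k'_j\ge2$. We can arrange that
\begin{equation}\label{eq:balance}
\frac1{r-1}\sum_{G_i\in c}\frac1{k_i}=\frac1{r'-1}\sum_{G'_j\in c}\frac1{k'_j}.
\end{equation}
Indeed, if $c$ is centreless, then by Lemma \ref{lem:volume} the numbers $1/k_i$ and $1/k'_j$ are the volumes of the corresponding trees multiplied by one common constant. So \eqref{eq:balance} follows from $\nu_c(\Delta)=\nu_c(\Delta')$. Otherwise we may take $K_c$ of the form $\BZ^n$ or $\BZ\times F_n$. Such a group embeds in itself with any given finite index. We can therefore multiply all the $k_i$ by one positive integer and all the $k'_j$ by another, so as to obtain \eqref{eq:balance}.

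Let $t\ge2$ be a common multiple of all the $k_i$ and $k'_j$, and put $N=t(r'-1)$ and $N'=t(r-1)$. Let each $G_i\in c$ act on a set of $N$ points as on $N/k_i$ copies of $G_i/K_c$, and let each cyclic factor act by an $N$-cycle. There are at most $Nr/2\le N(r-1)$ orbits in total. By Lemma \ref{lem:transitive} we may assume that $G$ acts transitively. A point stabiliser $H$ has index $N$. It is the free product of a free group and of $N\sum_{G_i\in c}1/k_i$ copies of $K_c$ for each $c$.

Construct $H'\le G'$ of index $N'$ in the same way. By \eqref{eq:balance}, each $K_c$ occurs equally often in $H$ and in $H'$. Moreover $\chi(H)=-t(r-1)(r'-1)=\chi(H')$, so the two free groups have the same rank. Hence $H\cong H'$.
\end{proof}

\end{document}
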